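# Two Tokens Characterise History-Determinism for Visibly Pushdown Parity Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a visibly pushdown parity automaton is history-deterministic if and only if Eve wins its 2-token game. It follows that checking history-determinism for these automata is EXPTIME-complete, where the previous upper bound was 2EXPTIME. It also follows that the problem is decidable for bounded-phase multi-stack automata, which cannot be determinised. The 2-token theorem of Lehtinen and Prakash is the case without a stack. We do not use that theorem, and we obtain a short new proof of it. We also show that the characterisation fails when the stack is not driven by the input, already for co-Büchi one-counter automata. Finally, we show that it is decidable whether the language of a visibly pushdown parity automaton is recognised by some history-deterministic one.

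## 1 Introduction

Model checking and reactive synthesis are easier when the specification is a deterministic automaton, but determinisation is expensive. History-deterministic automata, introduced by Henzinger and Piterman [9], avoid part of this cost. Their choices can be made from the prefix read so far, so they can replace deterministic automata in games, and they can be exponentially smaller [10]. To use an automaton in this way, one must first check that it is history-deterministic.

For finite parity automata, this problem is now understood. Prakash showed that it is NP-hard [18]. Bagnol and Kuperberg had proposed replacing the definition, which refers to the language of the automaton, by a game in which Eve only competes with two runs built by her opponent. They proved that this *2-token game* characterises history-determinism for Büchi automata [4]. This was extended to co-Büchi automata by Boker, Kuperberg, Lehtinen and Skrzypczak [5], and to all parity automata by Lehtinen and Prakash [13]. Lehtinen, Prakash and Skrzypczak then placed the problem in NP [14].

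Less is known for specifications of recursive programs, which need a stack. For arbitrary pushdown automata, history-determinism is undecidable [15]. The standard decidable model is that of *visibly pushdown automata*, where the input letter dictates the stack operation [2]. On finite words, Guha, Jecker, Lehtinen and Zimmermann showed that checking their history-determinism is EXPTIME-complete [7]. On infinite words, the best upper bound we know of is 2EXPTIME. It comes from treating the definition as a visibly pushdown game [17].

The finite-state proof does not close this gap. It takes maximal elements of preorders on states, and it modifies the automaton until certain ranks stabilise. Both steps need finitely many configurations. Moreover, visibly pushdown automata on infinite words cannot always be determinised with a parity condition [2, 17]. Informally, acceptance may depend on which calls never return, and no prefix reveals this.

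**Our contributions.** We prove that the 2-token game characterises history-determinism for visibly pushdown parity automata (Theorem 3). Checking history-determinism is therefore EXPTIME-complete, even when the number of priorities is not fixed (Theorem 12).

The characterisation extends to multi-stack automata with a bounded number of phases, and makes the problem decidable for them (Theorem 13). We know of no earlier decision procedure for this class. On the other hand, it fails for a one-counter automaton whose counter is not determined by the input (Theorem 14).

We also show that one can decide whether a visibly pushdown *language* is recognised by a history-deterministic, or equivalently a deterministic, visibly pushdown parity automaton (Theorem 15). Löding solved the deterministic version for languages given by deterministic stair Büchi automata [16]. To our knowledge, the general case was open.

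**Overview of the paper: one resolver from countably many.** If Eve wins the 2-token game, she can merge countably many ways of resolving nondeterminism into one. It therefore suffices to cover the language by countably many parts and resolve each separately. In Section 3 we find these parts by induction on the priorities. Each part either needs one priority fewer, or is simple enough that Adam can only win on it within bounded delays, which Eve can absorb. Section 4 gives the algorithm, Section 5 treats other kinds of storage, and Section 6 treats languages.

Several ingredients come from earlier work. Composing token strategies, and extracting a bounded delay from a finite-memory strategy of Adam, are ideas of [4]. Countably many tokens are studied in [8], and Lemma 5 is the lookahead argument of [1]. The induction on priorities and Lemma 7 follow [13]. The search for a region where an odd priority is avoided goes back to [10]. The new steps are the two coverings in Sections 3.4 and 3.5, and the bound in Lemma 8 that lets them work with a stack.

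## 2 Preliminaries

### 2.1 Visibly pushdown automata

The finite alphabet $\Sigma$ is partitioned into *calls*, *returns* and *internal letters*. The *height* of a finite word is its number of calls minus its number of returns. A word is *legal* if no prefix has negative height. A finite legal word of height $0$ is *well matched*.

A position of an infinite legal word is a *cut* if the suffix starting there is legal. There are infinitely many cuts, since from any position we can move on to a position of least remaining height.

A *visibly pushdown automaton* (VPA) $\mathcal A$ has a finite set of states, an initial state, a finite stack alphabet and a finite set of transitions. A transition on a call pushes one symbol. A transition on a return reads and pops the top symbol. A transition on an internal letter ignores the stack. A *configuration* is a state together with a stack.

Each transition has a priority in $[1,d]$. A run starts with the empty stack, and is *accepting* if the highest priority occurring infinitely often is even. The language $L(\mathcal A)$ consists of the infinite legal words with an accepting run. A *Büchi* automaton has $d=2$. We assume that every finite run can be extended on every letter that keeps the word legal, adding a rejecting sink of priority $1$ if needed.

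*Remark.* The usual definition also allows returns on the empty stack. An automaton can track whether its stack is empty. We may thus rename such returns to fresh internal letters, and reject when a fresh letter is read on a nonempty stack. This affects none of the problems studied here.

We write $S(u)$ for the set of states reachable on the word $u$, and $\mathcal A_q$ for $\mathcal A$ with initial state $q$. On a legal word, the runs from any configuration with state $q$ are those of $\mathcal A_q$, because the older part of the stack is never read.

The languages of finite words recognised by VPAs with final states are called *visibly pushdown languages*. They are closed under Boolean operations and taking prefixes, and are recognised by deterministic VPAs [2, 3]. In particular, a deterministic VPA can compute $S(u)$.

A deterministic VPA can also restart a subroutine at any moment, and detect when the word read since the restart stops being legal. For this it keeps a bit saying whether the height equals that of the restart. It saves the bit at each call and restores it at the matching return.

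For a prefix-closed visibly pushdown language $K$, the *restriction* $\mathcal A|K$ runs $\mathcal A$ alongside a deterministic VPA for $K$. On the letter where the word leaves $K$, it moves to the rejecting sink with priority $1$. It accepts the words of $L(\mathcal A)$ whose prefixes all lie in $K$.

### 2.2 History-determinism, simulation and token games

A *resolver with lookahead $N$* assigns a run to each infinite legal word, so that the $n$-th transition depends only on the first $n+N$ letters. It *accepts* a word if the assigned run is accepting. A *resolver* has lookahead $0$. The automaton $\mathcal A$ is *history-deterministic* (HD) if some resolver accepts every word of $L(\mathcal A)$.

Let $c,c_1,c_2$ be configurations with stacks of equal height, possibly in different automata. In the *2-token game* $G_2(c;c_1,c_2)$, Eve has a token at $c$ and Adam has tokens at $c_1$ and $c_2$. Each round proceeds as follows.

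- Adam chooses a letter, which may not be a return if the stacks are empty.
- Eve moves her token along a transition on that letter.
- Adam moves each of his tokens along a transition on that letter.

Eve wins if her run is accepting or both of Adam's runs are rejecting. We write $G_2(\mathcal A)$ when all tokens start in the initial configuration of $\mathcal A$. If Eve wins $G_2(\mathcal A)$, then she wins $G_2(\mathcal A|K)$ with the same strategy.

In the *simulation game*, Adam has one token and moves it before Eve moves hers. We write $c\lesssim c'$, and say that $c'$ *simulates* $c$, if Eve wins with her token at $c'$ and Adam's at $c$.

**Lemma 1.**

1. Simulation is a preorder and implies language inclusion. If $c\lesssim c'$, then each $a$-successor of $c$ is simulated by an $a$-successor of $c'$.
2. If Eve wins $G_2(c;c_1,c_2)$, then $c_1\lesssim c$ and $c_2\lesssim c$.
3. If Eve wins $G_2(c;c_1,c_2)$, and $c\lesssim c'$, $c_1'\lesssim c_1$ and $c_2'\lesssim c_2$, then she wins $G_2(c';c_1',c_2')$.
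4. If two automata simulate each other and one is HD, then so is the other.

*Proof.* Acceptance does not depend on finite prefixes, so a winning strategy only visits winning positions. This and composition of strategies give (1). For (2), Eve imagines arbitrary moves for the missing token. For (3), she keeps three tokens in memory. Those at $c_1,c_2$ simulate Adam's tokens, the one at $c$ plays the 2-token game against them, and her real token simulates the one at $c$. For (4), she simulates the run of the resolver. ∎

### 2.3 Pushdown games

A *pushdown game* has finitely many control states, each owned by one player. A move reads the top of the stack, and then pushes a symbol, pops, or leaves the stack unchanged. The games above are pushdown games whose stack symbols are tuples, because all tokens have stacks of the same height.

**Theorem 2 ([21, 11, 6, 19]).** Pushdown parity games are determined, and their winning regions are regular sets of configurations. The winner from a given configuration has a positional winning strategy of the following form: the move depends only on the control state and on the state of a deterministic finite automaton that reads the stack from bottom to top.

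We also apply this to Boolean combinations of parity conditions. These reduce to a parity condition after adding a finite memory to the control state.

## 3 Two Tokens Characterise History-Determinism

In this section, we prove our main result.

**Theorem 3.** A visibly pushdown parity automaton $\mathcal A$ is history-deterministic if and only if Eve wins $G_2(\mathcal A)$.

If $\mathcal A$ is HD, Eve wins by following a resolver. We prove the converse by induction on the highest priority $d$. For $d=1$ the language is empty, so there is nothing to show. Sections 3.1 to 3.3 prepare the induction step, and Sections 3.4 and 3.5 carry it out for even and odd $d$.

### 3.1 Combining resolvers

**Lemma 4.** Suppose that Eve wins $G_2(\mathcal A)$. For any resolvers $\tau_0,\tau_1,\ldots$, there is a resolver that accepts every word accepted by some $\tau_i$.

*Proof.* Fix a winning strategy $\sigma$ for Eve. Given a word, we define runs $\rho_0,\rho_1,\ldots$ simultaneously. The run $\rho_i$ is the one that $\sigma$ builds when Adam's tokens follow the run of $\tau_i$ and the run $\rho_{i+1}$.

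Eve moves before Adam's tokens, so the $n$-th transition of $\rho_i$ needs only the first $n-1$ transitions of $\rho_{i+1}$. By induction on $n$, all the runs are well defined, and their $n$-th transitions depend only on the first $n$ letters.

If $\tau_i$ accepts the word, then $\rho_i$ is accepting. Hence so are $\rho_{i-1},\ldots,\rho_0$. The required resolver returns $\rho_0$. ∎

**Lemma 5.** Suppose that Eve wins $G_2(\mathcal A)$. For every resolver $\tau$ with lookahead $N$, there is a resolver that accepts every word accepted by $\tau$.

*Proof.* Suppose $N\ge1$. Let Eve play her winning strategy while both of Adam's tokens follow $\tau$. Her run is accepting whenever that of $\tau$ is. Her $n$-th transition depends on the first $n$ letters and the first $n-1$ transitions of $\tau$, so she has lookahead $N-1$. Repeat this $N$ times. ∎

### 3.2 Uniform automata

A configuration is *maximal for $u$* if it is reachable on $u$ and simulates every configuration reachable on $u$. An $a$-transition from a configuration $c$ is *greedy* if its target simulates every $a$-successor of $c$.

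**Lemma 6.** Suppose that Eve wins $G_2(\mathcal A)$, and let $u$ be a finite legal word.

1. Some configuration is maximal for $u$, and Eve wins $G_2(c;c,c)$ for every such configuration $c$.
2. If $c$ is maximal for $u$ and $ua$ is legal, then $c$ has a greedy $a$-transition. An $a$-transition from $c$ is greedy exactly when its target is maximal for $ua$.

*Proof.* Item (1) holds for the empty word. Assume it for $u$, and let $c$ be maximal for $u$. Eve's winning reply to $a$ in $G_2(c;c,c)$ leads to a configuration $e$. She then wins $G_2(e;e_1,e_2)$ for all $a$-successors $e_1,e_2$ of $c$. So her reply is greedy by Lemma 1(2), and she wins $G_2(e;e,e)$.

By Lemma 1(1), every configuration reachable on $ua$ is simulated by an $a$-successor of $c$. This gives (2). In particular $e$ is maximal for $ua$, and Lemma 1(3) gives (1) for $ua$. ∎

Call an automaton *uniform* if any two configurations reachable on the same word simulate each other.

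**Lemma 7.** If Eve wins $G_2(\mathcal A)$, then there is a uniform VPA $\mathcal B$, with no new priorities, such that $\mathcal A$ and $\mathcal B$ simulate each other.

*Proof.* Let $\mathcal B$ be $\mathcal A$ with only greedy transitions allowed.

We first check that $\mathcal B$ is a VPA. By Theorem 2, simulation is a regular set of pairs of configurations of equal height. The successors of a configuration differ from it only in the state and at the top of the stack. Hence the configurations at which a given transition is greedy form a regular set. A VPA can test membership in finitely many such sets, by storing the states of the corresponding finite automata in its control state and along its stack.

By Lemma 6, every finite run of $\mathcal B$ can be extended, and it ends in a maximal configuration of $\mathcal A$. Let $c$ be reachable on $u$ in $\mathcal B$, and let $c'$ be reachable on $u$ in $\mathcal A$. We claim that Eve can simulate $c'$ from $c$ using only greedy transitions.

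She wins $G_2(c;c',c)$ in $\mathcal A$, by Lemmas 6(1) and 1(3). She plays this game with Adam's token as the first token, and moves the second token herself along greedy transitions. The second token is always maximal. By Lemma 1(2), her own token simulates it, and so is maximal too. Her transitions are therefore greedy, which proves the claim.

Every configuration of $\mathcal A$ simulates its copy in $\mathcal B$. Together with the claim, this shows that $\mathcal B$ is uniform and that $\mathcal A$ and $\mathcal B$ simulate each other. ∎

By Lemma 1(3) and (4), we may assume in the induction step that $\mathcal A$ is uniform. Restricting Adam to legal continuations, we then have the following for every $u$ and all $q,r\in S(u)$.

- **(U1)** Eve wins $G_2(\mathcal A_q)$, and $\mathcal A_q$ and $\mathcal A_r$ simulate each other.
- **(U2)** If $uw\in L(\mathcal A)$ and $w$ is legal, then $w\in L(\mathcal A_q)$.

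A resolver $\tau$ of $\mathcal A_q|K$, with $q\in S(u)$, gives a resolver $u\cdot\tau$ of $\mathcal A$. It follows a fixed run to $q$ on $u$, and then follows $\tau$ while the continuation stays in $K$. In all other situations it moves arbitrarily. It accepts $uw$ whenever $\tau$ accepts $w$.

### 3.3 Bounding Adam's delays

Adam's strategies may need stack excursions of unbounded depth, so we cannot bound his delays everywhere. We can bound them after cuts, and this will be enough.

Let $\mathcal D$ be a deterministic Büchi VPA. Write $L_N(\mathcal D)$ for the set of words in $L(\mathcal D)$ on which, within $N$ letters after every cut, $\mathcal D$ takes two transitions of priority $2$.

**Lemma 8.** Suppose that Eve wins $G_2(\mathcal A)$, and that for every $N$ some resolver of $\mathcal A$ with lookahead $N$ accepts all of $L_N(\mathcal D)$. Then some resolver of $\mathcal A$ accepts all of $L(\mathcal D)$.

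*Proof.* Consider the pushdown game in which Adam chooses letters and Eve builds a run of $\mathcal A$. She wins if her run is accepting or $\mathcal D$ rejects the word. A winning strategy for Eve is the required resolver. Suppose instead that Adam wins, and take a strategy for him as in Theorem 2.

The *type* of a position consists of its control state and the state of the finite automaton reading the stack. There are finitely many types. From two positions of the same type, the continuations that follow Adam's strategy and read a legal word are the same.

Fix a type that occurs at the start of a round in some play of this strategy. Consider those continuations in which $\mathcal D$ takes priority $2$ at most once. They form a finitely branching tree. It has no infinite branch, because $\mathcal D$ accepts the word of every play. By König's lemma, the tree is finite.

Choose $N$ larger than the depth of all these trees. Then the word of every play lies in $L_N(\mathcal D)$. By the hypothesis and Lemma 5, some resolver accepts all of $L_N(\mathcal D)$. Eve beats Adam's strategy by following it, a contradiction. ∎

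For the rest of this section, $\mathcal A$ is uniform, has priorities in $[1,d]$, and Eve wins $G_2(\mathcal A)$. We assume Theorem 3 for automata with priorities in $[1,d-1]$.

### 3.4 Removing an even priority

**Lemma 9.** If $d$ is even, then $\mathcal A$ is HD.

*Proof.* We split every infinite legal word into consecutive *trials*. Suppose that a trial starts after the prefix $u$, and let $v$ be the word read since then.

- The trial *fails* as soon as $v$ is not legal.
- It *succeeds* as soon as, for every $q\in S(u)$, the automaton $\mathcal A_q$ has a run on $v$ that uses priority $d$.

The next trial starts when the current one fails or succeeds. A failed trial lowers the height by one. So either infinitely many trials succeed, or some trial never ends.

*Infinitely many trials succeed.* By Section 2.1, a deterministic Büchi VPA $\mathcal D$ can follow the trials and take priority $2$ exactly when one succeeds. A word in $L_N(\mathcal D)$ has two successes within $N$ letters after each cut. It therefore has infinitely many successful trials of length at most $N$.

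Consider the following resolver with lookahead $N$. When it is idle, it looks for a run from its current configuration that uses priority $d$ within the next $N$ letters. If there is one, it follows that run up to the transition of priority $d$, and becomes idle again. Otherwise it takes any transition and stays idle.

At the start of a successful trial of length at most $N$, this resolver is either following such a run or finds one. So on $L_N(\mathcal D)$ it uses $d$ infinitely often, and accepts. By Lemma 8, a single resolver accepts all words with infinitely many successful trials.

*Some trial never ends.* Let $uw\in L(\mathcal A)$, and suppose that the trial starting after $u$ never ends. Then $w$ is legal. Since runs can always be extended, there is a state $q\in S(u)$ such that no run of $\mathcal A_q$ on a prefix of $w$ uses $d$.

Let $K$ be the set of finite legal words on which no run of $\mathcal A_q$ uses $d$. This is a prefix-closed visibly pushdown language. No run of $\mathcal A_q|K$ uses $d$, so we may take its priorities to lie in $[1,d-1]$. Eve wins its 2-token game by (U1), so it is HD by induction. It accepts $w$ by (U2). If $\tau_q$ is a resolver accepting its language, then $u\cdot\tau_q$ accepts $uw$.

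There are countably many pairs $(u,q)$. Lemma 4 combines their resolvers with the one from the first case. ∎

### 3.5 Removing an odd priority

Consider a word in $L(\mathcal A)$ and an accepting run on it. Let $e$ be the highest priority that the run uses infinitely often. By the pigeonhole principle, there are a state $p$, a set $S$ and infinitely many cuts with three properties:

- the run is in state $p$ at each of these cuts;
- the set of reachable states is $S$ at each of them;
- the highest priority of the run between consecutive ones is $e$.

Let $u$ be the prefix before the first of these cuts, so that $p\in S=S(u)$. Define a *block* to be a nonempty finite legal word $v$ such that the set of states reachable from $S$ on $v$ is $S$, and $\mathcal A_p$ has a run on $v$ that ends in $p$ and has highest priority $e$.

The set $\Lambda$ of blocks is a visibly pushdown language, and it is closed under concatenation. Our word lies in $u\Lambda^\omega$. There are only countably many triples $(u,p,e)$, so by Lemma 4 it suffices to find a resolver accepting $u\Lambda^\omega$.

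We first do this with Adam's help. A *marked word* is a word over $\Sigma\times\{0,1\}$. Marks do not affect the stack, and $\mathcal A_p$ ignores them, but a resolver may read them. A marked word is *properly marked* if splitting it after each marked letter gives an infinite sequence of blocks.

**Lemma 10.** Some resolver $\tau$ of $\mathcal A_p$ over the marked alphabet accepts every properly marked word.

*Proof.* A deterministic Büchi VPA $\mathcal D$ recognises the properly marked words. It restarts a deterministic VPA for $\Lambda$ after each mark, and takes priority $2$ at each mark that ends a block. It moves to the sink if the current segment becomes illegal, or ends without being a block.

Blocks begin at cuts, so the blocks of a word in $L_N(\mathcal D)$ have length at most $N$. A resolver with lookahead $N$ sees each of them in full. It can follow a run from $p$ to $p$ with highest priority $e$ on each block, and so accepts the word. Eve wins $G_2(\mathcal A_p)$ by (U1), also over the marked alphabet, so Lemma 8 applies. ∎

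We now use $\tau$ as one of Adam's tokens. The threat that he will go on marking blocks keeps Eve away from priority $d$, even if no further mark ever comes.

**Lemma 11.** If $d$ is odd, then some resolver accepts $u\Lambda^\omega$. Hence $\mathcal A$ is HD.

*Proof.* Fix a winning strategy $\sigma$ for Eve in $G_2(\mathcal A_p)$. A *stage* is a finite play, consistent with $\sigma$, of the following form. Adam plays a finite sequence of blocks. His first token follows $\tau$, which is given a mark at the last letter of each block in the sequence. His second token moves arbitrarily. An *extension* of a stage adds further blocks in the same way.

Suppose that every stage has an extension in which Eve uses priority $d$ again. Repeating this gives an infinite play in which Eve's run is rejecting, while the first token accepts by Lemma 10. This contradicts the choice of $\sigma$. So there is a stage $\pi$ after which Eve does not use $d$ in any extension.

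At the end of $\pi$, let Eve's token be in state $q$ and Adam's second token in state $r$. Both states lie in $S$. Let $K$ be the set of prefixes of blocks. Let $\mathcal C$ be obtained from $\mathcal A_q|K$ by redirecting every transition of priority $d$ to the sink, with priority $1$.

We claim that $\mathcal C$ simulates $\mathcal A_r|K$. Eve continues the play $\pi$ using $\sigma$. She treats Adam's token as the second token, and moves the first token herself by $\tau$, giving it no more marks. If the word leaves $K$, Adam's run is rejecting and she wins.

Otherwise, the word played after $\pi$ is at all times a prefix of a block. Since $\Lambda$ is closed under concatenation, it is also a proper prefix of a block. The play so far can therefore be completed to an extension of $\pi$ by a single block. Hence Eve never uses $d$, and her run in $\mathcal C$ avoids the sink transitions we introduced. Since $\sigma$ is winning, her run is accepting whenever Adam's is. This proves the claim.

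By (U1), $\mathcal A_r|K$ simulates $\mathcal A_q|K$, which clearly simulates $\mathcal C$. So $\mathcal C$ and $\mathcal A_q|K$ simulate each other. By (U1) and Lemma 1(3), Eve wins $G_2(\mathcal C)$. The priorities of $\mathcal C$ lie in $[1,d-1]$, so it is HD by induction. By Lemma 1(4), so is $\mathcal A_q|K$.

Every word in $\Lambda^\omega$ is accepted by $\mathcal A_p$, and hence by $\mathcal A_q$. All its prefixes lie in $K$. So if $\tau'$ is a resolver accepting $L(\mathcal A_q|K)$, then $u\cdot\tau'$ accepts $u\Lambda^\omega$. ∎

Lemmas 9 and 11 complete the proof of Theorem 3. When all letters are internal, every automaton in the proof is finite, and we recover the theorem of [13].

## 4 Checking History-Determinism is EXPTIME-complete

**Theorem 12.** Checking whether a visibly pushdown parity automaton is history-deterministic is EXPTIME-complete. Hardness already holds for Büchi automata.

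*Proof.* The problem is EXPTIME-hard on finite words [7]. Given such an automaton, add an internal end marker that leads from final states to an accepting sink, and from other states to a rejecting sink. Give priority $2$ to the loops of the accepting sink, and priority $1$ to all other transitions. This preserves history-determinism in both directions.

For the upper bound, it suffices by Theorem 3 to solve $G_2(\mathcal A)$. Converting its objective to a parity condition first could give exponentially many control states, and hence doubly exponential time. We instead apply Walukiewicz's reduction [21] directly.

*The summary game.* The pushdown game $G_2(\mathcal A)$ has polynomially many control states and stack symbols. Colour the last move of each round with the triple of priorities taken by the three tokens, and colour other moves with $(0,0,0)$. The winner of a play depends only on the componentwise limit superior of its colours. Write $\vee$ for componentwise maximum. An *outcome* is a pair of a control state and a colour.

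The summary game has vertices $(t,\gamma,R,c)$. Here $t$ is a control state, $\gamma$ is the top symbol or $\bot$, $R$ is a set of outcomes, and $c$ is a colour. It starts in the initial control state, with $\gamma=\bot$, $R=\emptyset$ and $c=(0,0,0)$. The owner of $t$ chooses a move, say with colour $c_0$ and target $t'$.

- If the stack is unchanged, the game goes to $(t',\gamma,R,c\vee c_0)$ with colour $c_0$.
- If the move pops, the game stops. Eve wins exactly when $(t',c\vee c_0)\in R$.
- If the move pushes $\gamma'$, Eve names a set $R'$ of outcomes. Adam may *enter* $(t',\gamma',R',(0,0,0))$ with colour $c_0$. Alternatively, he may choose $(t'',c')\in R'$ and *jump* to $(t'',\gamma,R,c\vee c_0\vee c')$ with colour $c_0\vee c'$.

Infinite plays are judged by the original condition on colours.

*Correctness.* The winner of the summary game wins $G_2(\mathcal A)$ by maintaining a summary play consistent with a winning strategy. In this play, pending pushes are entries and completed stack excursions are jumps. When a pop occurs, the part of the summary play since the matching push is replaced by a jump.

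If the winner is Eve, this jump is available, since her strategy guarantees that the outcome lies in the set she named.

If the winner is Adam, then at each push he imagines that Eve names the set $R'$ of outcomes to which his strategy would not jump, whatever set she named. His strategy must then enter. If the excursion ends, its outcome lies outside $R'$, because his strategy is winning. So there is a set for which his strategy jumps to that outcome, and he uses it in the replacement.

In both cases, the summary plays converge to an infinite play consistent with the strategy, since there are infinitely many cuts. Its colours arise from the real ones by merging finite intervals with $\vee$. The two plays thus have the same winner.

*Running time.* There are polynomially many outcomes, so the summary game has exponential size. It is a Muller game with $O(d^3)$ colours. Latest appearance records turn it into a parity game of exponential size with $O(d^3)$ priorities, which can be solved in exponential time. ∎

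## 5 Beyond One Visible Stack

### 5.1 Several stacks

In a *multi-stack* VPA, each call and each return belongs to one of several stacks. A word has $k$ *phases* if it splits into at most $k$ factors, in each of which all returns belong to one stack. A *bounded-phase* automaton comes with a bound $k$, and its inputs are restricted to such words. These automata cannot be determinised, even on finite words [12].

**Theorem 13.** A bounded-phase multi-stack visibly pushdown parity automaton is history-deterministic if and only if Eve wins its 2-token game. This property is decidable.

*Proof.* Lemmas 1, 4 and 6 use no property of the stack, so they hold here. Suppose that Eve wins the 2-token game.

Every accepted word has a prefix $u$, ending inside its last phase, and a stack $s$ such that all later returns belong to $s$ and match calls made after $u$. Let $c$ be maximal for $u$. On continuations of this kind, the automaton started at $c$ is an ordinary VPA, in which calls on the other stacks are internal letters.

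By Lemma 6, this VPA accepts every such continuation that completes $u$ to an accepted word, and Eve wins its 2-token game. It is HD by Theorem 3. Lemma 4 combines the resulting resolvers over all pairs $(u,s)$.

Finally, the 2-token game is a bounded-phase multi-stack pushdown game. It becomes a parity game after adding finite memory, and such games are decidable [20]. ∎

### 5.2 A counter that is not driven by the input

The 2-token game makes sense for any pushdown automaton, with each token carrying its own stack. In this generality, Theorem 3 is false.

**Theorem 14.** There is a co-Büchi one-counter automaton that is not history-deterministic, although Eve wins its 2-token game.

*Proof.* A configuration consists of a bit $b$ and an integer $z$, initially $b=0$ and $z=1$. The automaton stores $|z|$ in its counter and the sign of $z$ in its state, using zero tests. The alphabet is $\{+,-,0,1\}$.

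The letters $+$ and $-$ increase and decrease $z$ by one. Reading $x\in\{0,1\}$ is a *mistake* if $z\le0$ and $b\ne x$. A mistake increases $z$ by one, and otherwise reading $x$ leaves $z$ unchanged. A transition may choose the new bit freely if it starts with $z>0$ or is a mistake. All other transitions keep the bit. A run is accepting if it makes finitely many mistakes.

*The automaton is not HD.* Against any resolver, Adam repeats the following. He plays $-$ until the resolver's counter is $0$, then the letter opposite to its bit, and then as many letters $+$ as he played $-$. The resolver makes a mistake in every repetition. However, there is a run with no mistakes. It starts each repetition with $z=1$, and chooses the correct bit on the first $-$.

*Eve wins the 2-token game.* Call Adam's token with fewer mistakes so far the *leader*, breaking ties in favour of the first. Whenever Eve may choose her bit, she copies the leader's current bit.

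Suppose that one of Adam's runs is accepting. Then eventually the leader is fixed and makes no more mistakes. Suppose also that Eve makes infinitely many mistakes. The difference between two counters is the difference between the numbers of mistakes. So from some later round on, her counter always exceeds the leader's by at least $2$.

Take a mistake of Eve after that round. We claim that from then on, her bit equals the leader's whenever her counter is at most $0$. Indeed, consider a round after which her counter is at most $0$. The leader's counter was negative before this round, so his bit did not change. Either Eve was free to choose and copied his bit, or her counter was already at most $0$ and the bits already agreed.

Her next mistake is therefore also a mistake of the leader, a contradiction. ∎

## 6 History-Deterministic Languages

In this section, we ask whether a language admits any history-deterministic automaton.

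**Theorem 15.** Given a VPA $\mathcal A$, it is decidable whether $L(\mathcal A)$ is recognised by a history-deterministic visibly pushdown parity automaton. If it is, then it is also recognised by a deterministic one, which can be computed.

Write $L=L(\mathcal A)$. If there are no returns, we treat calls as internal letters. In the game $I_k$, Adam plays letters and Eve answers each with a priority in $[1,k]$. She wins if her priorities satisfy the parity condition exactly when the word lies in $L$. Games of this kind are used in [16].

The winning condition of $I_k$ is recognised by a VPA [2]. Such visibly pushdown games are determined and decidable, and the winner has a computable pushdown strategy whose stack moves in step with the input [17]. So if Eve wins $I_k$, her strategy is a deterministic VPA for $L$. Conversely, a resolver of an HD automaton for $L$ with priorities in $[1,k]$ wins $I_k$. It remains to bound $k$.

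**Contexts and loops.** The *profile* $[v]$ of a finite legal word is the set of triples $(q,e,q')$ such that $\mathcal A_q$ has a run on $v$ that ends in $q'$ and has highest priority $e$. Profiles determine the profile of a concatenation. Replacing a well-matched factor by one with the same profile preserves the profile of the whole word.

A *context* is a pair $(x,y)$ with $x$ nonempty and $xy$ well matched. Its *type* consists of $[x]$ and the map $[z]\mapsto[xzy]$ on profiles of well-matched words. Under the product $(x,y)(x',y')=(xx',y'y)$, the types form a finite semigroup.

We say that $(x,y)$ *contains* a context $(x',y')$ *after* $x_1$ if $x=x_1x'x_2$ and one of the following holds:

- $x_2=zy'x_3$ with $z$ well matched;
- $y=y_1y'y_2$ with $x_2y_1$ well matched.

In both cases, replacing $(x',y')$ by a context of the same type preserves the type of $(x,y)$.

A *loop* is a pair $(S(u),t)$ such that $t$ is an idempotent type and $S(ux)=S(u)$ for contexts $(x,y)$ of type $t$. It is *even* if $ux^\omega\in L$, and *odd* otherwise. These notions depend only on the set $S(u)$ and on $t$. Let $M$ be a computable upper bound on the number of loops.

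Let $D_1$ be the set of odd loops. For $j\ge2$, let $D_j$ consist of the loops $(S(u),t)$ with the parity of $j$ for which some context of type $t$ contains, after some $x_1$, a context of type $t'$ with $(S(ux_1),t')\in D_{j-1}$.

We have $D_3\subseteq D_1$, and $D_{j+2}$ is a fixed monotone function of $D_j$ for odd $j$. So the sequence $D_1\supseteq D_3\supseteq\cdots$ is constant from $D_{2M+1}$ on.

**Lemma 16.** If $D_j\neq\emptyset$, then every deterministic VPA $\mathcal E$ for $L$ has a priority of at least $j$.

*Proof.* We show by induction that, for each $(S,t)\in D_j$, there is a context $(x,y)$ of type $t$ with the following property. After any $u$ with $S(u)=S$, the automaton $\mathcal E$ uses a priority of at least $j$ while reading $x$. This is trivial for $j=1$.

For $j\ge2$, take the context from the definition of $D_j$, and replace its inner context by the one given by induction. Call the result $(x,y)$, and let $n$ be the number of states of $\mathcal E$. The context $(x^n,y^n)$ has type $t$.

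While $\mathcal E$ reads $x^n$ after $u$, its state repeats at two boundaries between copies of $x$. Since $x$ is legal, the run on $ux^\omega$ repeats this cycle forever. The highest priority on the cycle is at least $j-1$. It has the parity of $j$, because $\mathcal E$ recognises $L$. So it is at least $j$. ∎

**Lemma 17.** If Adam wins $I_{k+1}$, then $D_k\neq\emptyset$.

*Proof.* Call a factor $v$, occurring after a prefix $u$, *$j$-rich* if the following holds. Whenever $u=u_0x_0$ and $(x_0vx_2,y)$ is a context, this context contains, after some $x_1$, a context of type $t'$ with $(S(u_0x_1),t')\in D_j$.

Fix a winning strategy for Adam. We show by induction on $j\le k$ that Eve can extend any finite play of this strategy, using priorities at most $j+1$, so that the new part has a $j$-rich factor. The lemma follows by taking $j=k$ and completing the word with returns to form a context.

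Let Eve repeat the following forever. She produces a $(j-1)$-rich factor, if $j>1$, and then plays priority $j+1$. Since Adam wins, the resulting word lies in $L$ exactly when $j$ is even. By Ramsey's theorem, it splits at cuts as $uv_1v_2\cdots$ so that:

- $u$ extends the word of the given play;
- all $v_m$ have the same idempotent profile, and $S(uv_1\cdots v_m)=S(u)$;
- each $v_m$ has a $(j-1)$-rich factor, if $j>1$.

We claim that $v=v_1\cdots v_R$ is $j$-rich for large $R$. Let $(x,y)$ be a context with $x=x_0vx_2$, as in the definition. In the word $xy$, let $i_R$ be the position where $v$ ends. For $m=R,\ldots,1$, let $i_{m-1}$ be the first position at or after $i_m$ whose height equals that at the start of $v_m$. Let $y_m$ be the factor between $i_m$ and $i_{m-1}$. Each $(v_m,y_m)$ is a context, and the factor between $v_m$ and $y_m$ is well matched.

The end of $x$ lies strictly inside at most one $y_m$. So at least $(R-1)/2$ consecutive factors $y_m$ lie on one side of it. If $R$ is large enough in terms of the number of types, Ramsey's theorem gives a product $(x',y')$ of consecutive contexts from this side whose type $t'$ is idempotent.

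Then $(x,y)$ contains $(x',y')$, and $(S(u),t')$ is a loop with the parity of $j$. If $j>1$, the word $x'$ has a $(j-1)$-rich factor. In either case $(S(u),t')\in D_j$, which proves the claim. ∎

*Proof of Theorem 15.* Solve $I_{2M+2}$. If Eve wins, we obtain a deterministic VPA for $L$. If Adam wins, then $D_{2M+1}\ne\emptyset$ by Lemma 17, so $D_j\neq\emptyset$ for all odd $j$. By Lemma 16, no deterministic VPA recognises $L$. Hence Eve wins no game $I_k$, and no history-deterministic VPA recognises $L$ either. ∎

## 7 Discussion

We have shown that two tokens characterise history-determinism in the presence of a visible stack, and that the problem has the same complexity on infinite words as on finite words. The proof does not need finitely many configurations. It needs every word to have infinitely many positions after which only finitely much of the past matters, even though these positions cannot be recognised on the fly. The counter in Theorem 14 breaks this condition, since it remembers every past mistake.

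Our proof does not produce a small resolver. Solving the defining game directly gives a pushdown resolver of doubly exponential size, and we do not know whether exponential size always suffices. We also leave open the exact complexity of the problems in Theorems 13 and 15. Finally, Theorem 14 leaves open whether some other game, with a fixed number of tokens, characterises history-determinism for one-counter or higher-order automata.
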